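# Splittings and Missing Lines of Multi-Cooper-Pair Resonances in Superconducting Single-Electron Transistors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The subgap current of a voltage-biased SSS transistor is enhanced along lines on which $a$ Cooper pairs cross one junction and $b$ pairs cross the other resonantly. Keeping all charge states, we determine for every line the order in the Josephson energy at which its level splitting opens. For pairs moving in the same direction, the tunneling paths of order $a+b$ cancel unless $a-b$ divides $b$. If it does, they add up to a closed product. If it does not, the splitting appears at order $a+b+2$. Both the cancellation and the product form survive second Josephson harmonics. As an application we obtain the height and width of the three-pair ridge in the $I$-$V$ characteristic.

---

The superconducting single-electron transistor (SSS transistor) is one of the simplest circuits in which Coulomb blockade and the Josephson effect compete at finite voltage. Far below the threshold for ordinary quasiparticle tunneling, its current shows narrow ridges as a function of bias and gate charge. They arise when coherent tunneling of Cooper pairs is followed by a dissipative step, such as the tunneling of a quasiparticle [1] or the emission of a photon [2]. At low voltage the pattern is $2e$-periodic [3], and resonances involving several pairs have been resolved [4,5].

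On the theoretical side, Siewert and Schön [6] combined the master equation of Ref. [2] with parity effects. They identified quasiparticle tunneling assisted by several Cooper pairs as the main subgap process. Its amplitudes were computed numerically and estimated by assigning a factor $E_J/E_C$ to each pair. Leppäkangas and Thuneberg [7] treated resonances of arbitrary order, including decoherence, again numerically. A closed expression for the splittings is known when only two island charges are kept [8], in which case the problem is that of a driven two-level system [9]. In this paper we remove that restriction. First we sum the lowest-order paths for every resonance in which the pairs move in the same direction. The result corrects the two-state formula by a factor that grows exponentially with the number of pairs, and it shows that the usual power counting fails for most lines. We then find the true order of these lines. Finally we turn to the quasiparticle rates and the current.

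We consider the Hamiltonian

$$
H=E_C(n_l-n_r-q)^2-\tfrac12(n_l+n_r)eV-\sum_{i=l,r}\left(E_{J,i}\cos\varphi_i+E_{2,i}\cos2\varphi_i\right). \tag{1}
$$

Here $n_{l/r}$ counts the electrons that have passed the left/right junction, $E_C=e^2/2C$, and $qe$ is the gate charge. Unequal capacitances only shift $q$. The model of Ref. [6] has $E_{2,i}=0$. We allow for second harmonics since they have been observed in tunnel junctions [10].

Take a reference state with island charge $pe$, and let $|a,b\rangle$ be obtained from it by passing $a$ pairs through the left and $b$ pairs through the right junction. The operators $L$ and $R$ raise $a$ and $b$ by one. We define

$$
x=p-q,\qquad u=\frac{eV}{4E_C},\qquad j_i=\frac{E_{J,i}}{8E_C},\qquad \eta_ij_i^2=\frac{E_{2,i}}{8E_C}.
$$

In units of $4E_C$, and up to a constant,

$$
\begin{aligned}
H&=D-\left(j_lL+\eta_lj_l^2L^2+j_rR+\eta_rj_r^2R^2+\text{h.c.}\right),\\
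D(a,b)&=(a-b)^2+Aa+Bb ,
\end{aligned}\tag{2}
$$

with $A=x-u$ and $B=-x-u$. We also use $\kappa=A+B=-2u$.

A state $f=(a,b)$ with $n=a-b\ne0$ is degenerate with the origin on the line $D(f)=0$. (For $a=b$ this happens only at $V=0$.) By exchanging the two states or the two junctions we may assume $a>b\ge0$ or $a>0>b$. Let $N=|a|+|b|$, and let $2|g|$ be the splitting at the center of the avoided crossing. We take $j_l,j_r\to0$ at fixed ratio and fixed $\eta_l,\eta_r$, and write $j$ for their common scale. Apart from finitely many voltages on each line, there are three cases.

i) If $b=mn$ with an integer $m\ge0$, then $g=j_l^aj_r^b\,t_{ab}+O(j^{N+2})$ with

$$
t_{ab}=\frac{(-1)^{n-1}}{[(n-1)!]^2}\;
\frac{\prod_{k=-m}^{m}P_n(\sigma_k,k\kappa)}{\prod_{k=1}^{m}\prod_{s=1-n}^{n}\left(s^2-k^2\kappa^2\right)} . \tag{3}
$$

Here

$$
P_n(\sigma,y)=\prod_{i=1}^{n}\left[1+\sigma(y+n+1-2i)\right], \tag{4}
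$$

and $\sigma_k=\sqrt{\eta_l}$ for even $m-k$, $\sigma_k=\sqrt{\eta_r}$ for odd $m-k$. For sinusoidal junctions all $P_n$ equal one.

ii) If $b>0$ and $n$ does not divide $b$, the term of order $N$ vanishes for all $\eta_l,\eta_r$. We call such a line forbidden. Its splitting is given by

$$
g=j_l^aj_r^b\left(j_l^2X_l+j_r^2X_r\right)+O(j^{N+4}), \tag{5}
$$

with the finite sums $X_l,X_r$ of Eq. (12). For sinusoidal junctions the bracket is a nonzero rational function of $u$, so the order is exactly $N+2$.

iii) If $b<0$, the order for sinusoidal junctions is exactly $N$.

Since the coefficients are polynomials in $\eta_l,\eta_r$, the exact orders in ii) and iii) also hold for generic second harmonics.

Thus a line with $N$ forward pairs obeys the power counting of Ref. [6] only if $N/n$ is an odd integer. The first forbidden lines are $(3,1)$, $(4,1)$, $(5,1)$, $(5,2)$, $(6,1)$ and $(5,3)$. For $n=1$ and equal sinusoidal junctions, Eq. (3) gives, to leading order,

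$$
4E_C\,g=\frac{(-1)^m(E_J/2)^{2m+1}}{(m!)^2(2eV)^{2m}}\;\prod_{k=1}^{m}\frac1{1-(k\,eV/2E_C)^2}. \tag{6}
$$

The first factor is the two-state result, Eq. (7) of Ref. [8]. The product is due to the other charge states. For $p=0$ and $0\le q<1$ the line is $(2m+1)eV=4E_C(1-q)$, and $-\ln(1-y)\ge y$ shows that the product exceeds $\exp[m(1-q)^2/3]$. It remains finite as $E_J\to0$. At $q=0.2$ it is about $1.4$, $1.9$ and $2.5$ for three, five and seven pairs.

In order to derive these results we first make $g$ precise. We restrict $H$ to the states $v=(a',b')$ with $|a'|,|b'|\le2N+2$. On the line $D(f)=0$, a state with $n'=a'-b'$ has the energy

$$
n'(n'-n)+u\left[n'(a+b)/n-a'-b'\right].
$$

This vanishes identically in $u$ only for the origin and for $f$. After removing finitely many $u$, no third state in the box is degenerate with these two.

Now shift $x$ off the line by $\xi$. For small $j$ and $\xi$ two eigenvalues stay near zero, and their spectral projector $\Pi$ is analytic in the parameters [11]. Symmetric orthonormalization of $\Pi|0\rangle$ and $\Pi|f\rangle$ yields a real symmetric $2\times2$ Hamiltonian. Its diagonal elements differ by $n\xi+O(j^2)$ and hence coincide at some $\xi=O(j^2)$. This is the center of the resonance, and the off-diagonal element there is $-g$.

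The box does not affect the result. Each power of $j$ moves the charge by at most one step, so the two states satisfy the unrestricted Schrödinger equation up to a residual $O(j^{N+3})$. By Duhamel's formula they describe the true Rabi oscillation, with error $O(j)$, up to times of order $j^{-N-2}$.

Degenerate perturbation theory gives $g=j_l^{|a|}j_r^{|b|}t_{ab}+O(j^{N+2})$. Here $t_{ab}$ is the sum over the shortest paths from $0$ to $f$, with a factor $1/D$ for each intermediate state and $\eta_i$ for each double step. In case iii) every step raises the island charge. For $\eta_l=\eta_r=0$ and $u\to0$, all $\binom na$ paths then have the same weight $1/\prod_{i=1}^{n-1}i(i-n)$. Hence $t_{ab}$ is a nonzero rational function of $u$, which proves iii).

For $a,b\ge0$ we put $\hat l=(1,0)$ and $\hat r=(0,1)$. The path sums follow from

$$
D(v)Z(v)=T(v)\equiv Z(v-\hat l)+\eta_lZ(v-2\hat l)+Z(v-\hat r)+\eta_rZ(v-2\hat r), \tag{7}
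$$

with $Z(0)=1$ and $Z=0$ outside the first quadrant. Then $t_{ab}=T(f)$ on the line $D(f)=0$.

For $\eta_l=\eta_r=0$, Eq. (7) is the recursion for the Whittaker function of the affine algebra $\widehat{sl}_2$ [12,13]. In that case the absence of poles of $Z$ on forbidden lines can be read off from the Kac-Kazhdan determinant [14]. Products like Eq. (3) are familiar as residues of conformal blocks [15], and the reflections used below have a counterpart in the construction of singular vectors [16]. For $b=0$, Eq. (3) is the known gap asymptotics of the Mathieu and Whittaker-Hill equations [17,18]. We do not claim these algebraic facts as new. We give a direct derivation that includes both second harmonics, and then go on to backward tunneling, which Eq. (7) omits and which decides case ii).

We begin by treating the left junction exactly. For a state $(a',b')$ let $\mu=A+2(a'-b')$, so that

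$$
D=\tfrac14(\mu^2-A^2)+\kappa b' .
$$

Assume for the moment that $A$ is not an integer, and define

$$
\begin{gathered}
S|a',b'\rangle=\sum_{i\ge0}\phi_\mu(i)\,|a'+i,b'\rangle,\\
i(i+\mu)\,\phi_\mu(i)=\phi_\mu(i-1)+\eta_l\phi_\mu(i-2),
\end{gathered}\tag{8}
$$

with $\phi_\mu(0)=1$ and $\phi_\mu(-1)=0$. Then $(D-L-\eta_lL^2)S=SD$. The operators $S$, $S^{-1}$, $L$ and $R$ never lower $a'$ or $b'$, so all matrix elements of their products are finite sums.

In this basis the right junction acts in a simple way. Let $\theta=\mu/2$ and $h=\theta^2-L-\eta_lL^2$. From $[\theta,L]=L$ and $[\theta,R]=-R$ we find

$$
[h,R]=R(1-2\theta),\qquad [h,[h,R]]=R(1-2\theta)^2-2R(L+2\eta_lL^2).
$$

When we substitute $\theta^2=h+L+\eta_lL^2$, the terms in $\eta_l$ cancel:

$$
[h,[h,R]]-2[h,R]+R-4Rh=2RL . \tag{9}
$$

Identities of this type are known from the bispectral problem [19]. Now $S^{-1}hS=\theta^2$, and $RL$ commutes with $S$ because it preserves $\mu$. The operator $\tilde R=S^{-1}RS$ raises $b'$ by one, and by Eq. (9) its matrix elements obey

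$$
\tfrac1{16}\left[\mu'^2-(\mu+2)^2\right]\left[\mu'^2-(\mu-2)^2\right]\tilde R_{\mu'\mu}=2\,\delta_{\mu'\mu}.
$$

Since $\mu'-\mu$ is an even integer and $\mu$ is not an integer, $\tilde R$ changes $\mu$ only by $-2$, $0$ or $+2$. The respective amplitudes are

$$
1,\qquad \alpha(\mu)=\frac2{1-\mu^2},\qquad \beta(\mu)=\frac{1-\eta_l(\mu+1)^2}{\mu(\mu+1)^2(\mu+2)} . \tag{10}
$$

The first and the last follow from $RS=S\tilde R$, which gives $\phi_\mu(2)=\phi_{\mu-2}(2)+\alpha\phi_\mu(1)+\beta$.

Write $Z=S\tilde Z$. Then $\tilde Z$ satisfies Eq. (7) with the hopping replaced by $\tilde R+\eta_r\tilde R^2$. Let $b\ge1$. On the resonance line $A=-n-\kappa b/n$, which is not an integer for generic $\kappa$. The difference $Z(f)-\tilde Z(f)$ involves only states preceding $f$ and is regular there. Therefore $t_{ab}$ is also the limit of $D(f)\tilde Z(f)$.

In other words, $t_{ab}$ is a sum over walks $\mu_0=A,\mu_1,\dots,\mu_b=A+2n$ with the step amplitudes (10). The steps are grouped singly or in pairs. Each pair carries a factor $\eta_r$, and a factor $1/D$ stands between successive groups. A walk of $b$ steps cannot raise $\mu$ by more than $2b$. Hence $t_{ab}=0$ for $0<b<n$.

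For $b\ge n$ we reflect every walk, $\mu\to-\mu$. The images are precisely the walks for the resonance $(b-n,b)$ with $A\to-A$ and the same $\kappa$. The factors $D$ and $\alpha$ are even in $\mu$, and $\beta(-\mu-2)=\beta(\mu)$. The only change of weight is therefore that upward and downward crossings of each interval $[\mu,\mu+2]$ are exchanged. These occur equally often, except for the $n$ intervals between $A$ and $A+2n$, which are crossed upward once more. Every walk thus has $\prod_{i=0}^{n-1}\beta(A+2i)$ times the weight of its image.

Exchanging the junctions turns $(b-n,b)$ into $(b,b-n)$ and preserves $\kappa$. Inserting $A=-n-y$ with $y=\kappa b/n$, we obtain

$$
t_{b+n,b}(\eta_l,\eta_r)=\frac{P_n(\sqrt{\eta_l},y)\,P_n(\sqrt{\eta_l},-y)}{\prod_{s=1-n}^{n}(s^2-y^2)}\;t_{b,b-n}(\eta_r,\eta_l). \tag{11}
$$

This identity of rational functions lowers $b$ by $n$ at fixed $n$. If $n$ does not divide $b$, iteration ends in the range $0<b<n$, and the amplitude is zero. Otherwise it ends at $b=0$.

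For $b=0$ we need $t_{n0}=\lim_{\mu\to-n}n(n+\mu)\phi_\mu(n)$. Put $\sum_i\phi_\mu(i)z^i=e^{\sigma z}\sum_iw_iz^i$ with $\sigma^2=\eta_l$. Then Eq. (8) becomes

$$
i(i+\mu)\,w_i=\left[1-\sigma(\mu+2i-1)\right]w_{i-1}.
$$

The $w_i$ with $i<n$ are regular at $\mu=-n$, so $\phi_\mu(n)$ and $w_n$ have the same residue. This gives $t_{n0}=(-1)^{n-1}P_n(\sigma,0)/[(n-1)!]^2$. Together with Eq. (11) it proves Eq. (3).

So far only forward tunneling has entered. On a forbidden line, $T(f)$ is analytic in $(A,B)$ and vanishes whenever $D(f)$ does. Hence $Z(f)=T(f)/D(f)$ is analytic across the line, and so is $Z$ at the later states. We use this to include backward tunneling.

Give the Hermitian conjugate terms in Eq. (2) independent couplings $\bar j_l,\bar j_r$. At $\bar j=0$ the Hamiltonian is triangular. Its right eigenvector starting at the origin has the components $j_l^{a'}j_r^{b'}Z(v)$. Its left eigenvector ending at $f$ has the component $j_l^{a'}j_r^{b'}Z'(v)$ on the state $f-v$. Here $Z'$ solves Eq. (7) with

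$$
A'=-A-2n,\qquad B'=-B+2n ,
$$

because these parameters give $D'(v)=D(f-v)-D(f)$. In particular $D'(f)=-D(f)$, so $Z'$ is analytic across the line as well. The other two eigenvectors of the doublet meet no vanishing denominator. The four vectors are biorthonormal off the line, and by continuity also on it.

We represent $H$ on the range of $\Pi$ in the basis obtained by projecting the two right eigenvectors. This matrix is analytic in $j,\bar j,\xi$, and it is diagonal at $\bar j=0$. Its term of first order in $\bar j$ is the matrix of $-\bar j_lL^\dagger-\bar j_rR^\dagger$ between the left and right eigenvectors.

Conjugation with the diagonal operator $\lambda_l^{a'}\lambda_r^{b'}$ sends $j_i\to\lambda_ij_i$ and $\bar j_i\to\bar j_i/\lambda_i$, and it multiplies the $(f,0)$ element by $\lambda_l^a\lambda_r^b$. That element is therefore $j_l^aj_r^b$ times a power series in $j_l\bar j_l$ and $j_r\bar j_r$. The series has no constant term, and its linear term is $-j_l\bar j_lX_l-j_r\bar j_rX_r$ with

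$$
X_l=\sum_{0\le v\le f+\hat l}Z(v)\,Z'(f+\hat l-v),\qquad
X_r=\sum_{0\le v\le f+\hat r}Z(v)\,Z'(f+\hat r-v). \tag{12}
$$

Now set $\bar j=j$ and move to the center $\xi=O(j^2)$. In the orthonormal basis the matrix is a multiple of unity plus the off-diagonal elements $-g$. The change between the two bases is $1+O(j^2)$, so the $(f,0)$ element equals $-g[1+O(j^2)]$. This proves Eq. (5), with $X_l,X_r$ evaluated on the line.

It remains to exclude a second cancellation. Let $\eta_l=\eta_r=0$. We show that $X_r$ has a pole where $X_l$ has none, namely at

$$
\kappa_*=\frac{n(n-1)}{b(n-1)+n}. \tag{13}
$$

Since both are rational functions, it does not matter that this point lies at negative voltage. Note that $n\ge2$ and $b\ge1$ on a forbidden line.

At $\kappa_*$ the number $c=-A$ satisfies $c=n+\kappa_*b/n=1+\kappa_*(b+1)$ and $n<c<n+1$. A state is degenerate with the origin if $\kappa_*b'=n'(c-n')$. For $n'=0,1,n$ this gives the origin, $v_*=(b+2,b+1)$ and $f$. For $1<n'<n$ it gives $b'>b+1$. For $n'\ge n+1$ it gives $b'\le-(n+1)/(n-1)<-1$, and for $n'\le-1$ it gives $b'\le-(c+1)/\kappa_*<-1$.

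The sums (12) involve only states with $-1\le b'\le b+1$, and the degeneracy of $0$ and $f$ causes no pole. A singularity can therefore come only from $D(v_*)$, which has a simple zero along the line. The state $v_*$ does not occur in $X_l$, nor in the factors $Z'$ of $X_r$. In the factors $Z$ it produces

$$
Z(v_*+i\hat l)=\frac{T(v_*)}{D(v_*)}\,\phi_{A+2}(i)+\text{regular terms},\qquad 0\le i\le n-2 .
$$

Here $\phi_\mu(i)=1/[i!\,(\mu+1)_i]$, with $(y)_i$ the rising factorial. The Chu-Vandermonde identity reads

$$
\sum_{i=0}^k\phi_\mu(i)\,\phi_{\mu'}(k-i)=\frac{(\mu+\mu'+k+1)_k}{k!\,(\mu+1)_k(\mu'+1)_k}.
$$

With $k=n-2$, $\mu=A+2$ and $\mu'=A'$ it yields

$$
X_r=\frac{T(v_*)}{D(v_*)}\;\frac{(-1)^n(n-1)}{(A+3)_{n-2}\,(A'+1)_{n-2}}+\text{regular terms}. \tag{14}
$$

The second factor is finite and nonzero because $A$ is not an integer. The function $T(v_*)$ is analytic at the point in question. On the line $D(v_*)=0$ it equals $t_{b+2,b+1}$, which by Eq. (3) is the reciprocal of a polynomial in $\kappa$. It therefore cannot vanish. So $j_l^2X_l+j_r^2X_r$ has a pole for every ratio of the two couplings and is not identically zero. This completes the proof of ii).

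As an example, consider the four-pair line $(3,1)$ with sinusoidal junctions. For $p=0$ it lies at $eV=2E_C(2-q)$. Here

$$
Z(2,1)=-Z(3,0)=\frac1{6u(1-u^2)},
$$

so the four shortest paths cancel. Evaluating Eq. (12) gives the sixth-order coefficients

$$
X_l=\frac{2}{u^2(1-u^2)^3(4-u^2)},\qquad
X_r=\frac{8\,(81-296u^2-9u^4)}{9u^2(1-u^2)^3(16-9u^2)(9-25u^2)(1-9u^2)} . \tag{15}
$$

The pole at $\kappa_*=2/3$ appears in the factor $1-9u^2$. Unlike a second harmonic, a third harmonic does lift the cancellation. A term $-j_3(L^3+\text{h.c.})$ in Eq. (2) contributes $j_3j_r[1/D(3,0)+1/D(0,1)]=2j_3j_r/[3(1-u^2)]$ to $g$.

We now turn to transport. Suppose an electron leaves the island while $a$ and $b$ pairs move forward, so that $x$ changes from $x_i$ to $x_f=x_i+2(a-b)-1$. Away from resonances, the golden-rule matrix element is to lowest order $j_l^aj_r^bM_{ab}$, where

$$
M_{ab}=\sum_{0\le v\le(a,b)}Z(v)\,Z'\big((a,b)-v\big). \tag{16}
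$$

In this sum $Z$ has the parameters $(x_i-u,-x_i-u)$ and $Z'$ has $(u-x_f,u+x_f)$. Both are regular across forbidden lines. Hence none of these lowest-order rates is resonantly enhanced there, although individual paths diverge.

For the most prominent ridge of Ref. [6], $3eV=4E_C(1-q)$, we can now give the line shape. We take equal sinusoidal junctions, zero temperature and zero external impedance. We also restrict the kinetics to the cycle through the island charges $0$, $2e$ and $e$ identified there. This restriction is an approximation, which the results on $g$ did not require.

The charge-$0$ state is coupled to the charge-$2e$ state by $G=4E_Cg$, given by Eq. (6) with $m=1$. The latter state emits a quasiparticle through the right junction at the rate $\Gamma=I_{qp}(E_C+2eV)/e$. Here $I_{qp}(\varepsilon)$ is the quasiparticle current at voltage $\varepsilon/e$, and we assume that $E_C+eV<2\Delta<E_C+2eV$, where $\Delta$ is the gap.

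For $3eV-E_C<2\Delta<4eV-E_C$, the lowest-order pair-assisted return from charge $e$ to charge $0$ uses one pair in each junction. With $x_i=3u$ and $x_f=3u-1$, Eq. (16) gives its rate,

$$
\Gamma_b=\frac{I_{qp}(4eV-E_C)}{e}\,j^4M_{11}^2,\qquad
M_{11}=\frac{1-7u}{8u^2(1+2u)(1-u)(1-4u)} . \tag{17}
$$

We stay away from $u=1/4$, where the odd state is itself resonant. The unpaired electron may also escape through the right or left junction, at rates $\gamma_r$ and $\gamma_l$ [20]. The three return channels complete cycles that carry $6e$, $4e$ and $3e$, respectively. Their total rate is $\Gamma_o=\Gamma_b+\gamma_r+\gamma_l$.

The damped doublet is treated as for the Josephson-quasiparticle cycle [21]. Let $\delta$ be its detuning, with $|\delta|,\hbar\Gamma\ll eV$. Integrating its Bloch equations over time shows that the system spends a mean time $1/\Gamma$ at charge $2e$, and a mean time $1/\Gamma+(\delta^2+\hbar^2\Gamma^2/4)/(\Gamma G^2)$ at charge $0$. Dividing the mean charge per cycle by the mean duration, we find

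$$
I=\frac{e\,(6\Gamma_b+4\gamma_r+3\gamma_l)}{1+\dfrac{\Gamma_o}{\Gamma}\,\dfrac{\delta^2+2G^2+\hbar^2\Gamma^2/4}{G^2}} . \tag{18}
$$

Suppose that $\Gamma_b$ dominates the return and that level broadening is negligible. Then the ridge has the height $6e\Gamma_b$ and the half width

$$
\delta_{1/2}\simeq|G|\sqrt{\frac{\Gamma}{\Gamma_b}}
=E_J\,\frac{(1-u)\,|1-4u|}{(1-2u)\,|1-7u|}\sqrt{\frac{I_{qp}(E_C+2eV)}{I_{qp}(4eV-E_C)}} . \tag{19}
$$

This supplies the coefficients for the estimates of Ref. [6]. It also explains why the ridge has a width of order $E_J$ although the splitting is of order $E_J^3$.

A few limitations should be kept in mind in a comparison with experiment, which we have not attempted. The expansion holds for a fixed resonance as $j\to0$ and is not uniform in $N$ or near crossings of lines. Decoherence can wash out narrow resonances whether or not they are forbidden [7]. Furthermore, Eq. (1) assumes Josephson couplings that do not depend on the charge state. Corrections to this assumption, which grow with $E_C/\Delta$, need not respect the cancellation.

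In summary, we have found the order of every Cooper-pair resonance of the voltage-biased SSS transistor. Forward resonances with $a-b$ dividing $b$ have the product amplitude (3). All other forward resonances cancel at the expected order, even in the presence of second harmonics, and open two orders later through backward tunneling. The same path sums give the quasiparticle rates and, within the dominant cycle, the shape of the three-pair ridge.

---

[1] T. A. Fulton *et al.*, Phys. Rev. Lett. **63**, 1307 (1989).

[2] A. Maassen van den Brink, G. Schön, and L. J. Geerligs, Phys. Rev. Lett. **67**, 3030 (1991).

[3] M. T. Tuominen, J. M. Hergenrother, T. S. Tighe, and M. Tinkham, Phys. Rev. Lett. **69**, 1997 (1992).

[4] P. Joyez, Ph.D. thesis, Université Paris 6 (1995).

[5] P.-M. Billangeon, F. Pierre, H. Bouchiat, and R. Deblock, Phys. Rev. Lett. **98**, 216802 (2007).

[6] J. Siewert and G. Schön, Phys. Rev. B **54**, 7421 (1996); cond-mat/9602061.

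[7] J. Leppäkangas and E. Thuneberg, Phys. Rev. B **78**, 144518 (2008); arXiv:0806.4512.

[8] P. G. Kirton, M. Houzet, F. Pistolesi, and A. D. Armour, Phys. Rev. B **82**, 064519 (2010); arXiv:1005.3180.

[9] J. H. Shirley, Phys. Rev. **138**, B979 (1965).

[10] D. Willsch *et al.*, Nat. Phys. **20**, 815 (2024); see also J. Kim *et al.*, arXiv:2507.08171.

[11] T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1966), Chap. II.

[12] A. Braverman, math/0401409.

[13] P. Di Francesco, R. Kedem, and B. Turmunkh, arXiv:1407.8423.

[14] V. G. Kac and D. A. Kazhdan, Adv. Math. **34**, 97 (1979).

[15] Al. B. Zamolodchikov, Commun. Math. Phys. **96**, 419 (1984).

[16] F. G. Malikov, B. L. Feigin, and D. B. Fuks, Funct. Anal. Appl. **20**, 103 (1986).

[17] D. M. Levy and J. B. Keller, Commun. Pure Appl. Math. **16**, 469 (1963).

[18] P. Djakov and B. Mityagin, J. Funct. Anal. **242**, 157 (2007); math-ph/0509034.

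[19] J. J. Duistermaat and F. A. Grünbaum, Commun. Math. Phys. **103**, 177 (1986).

[20] G. Schön and A. D. Zaikin, Europhys. Lett. **26**, 695 (1994).

[21] D. V. Averin and V. Ya. Aleshkin, JETP Lett. **50**, 367 (1989).
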